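\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Absence of Critical Energies\\ for Random Schr\"odinger Operators in One Dimension\\
with Long-Range Single-Site Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lyapunov exponent of an alloy-type Schr\"odinger operator on the line is shown to be
positive at every energy for single-site potentials of infinite range. For a nonnegative
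single-site potential no decay beyond integrability is required, and the distribution of
the bounded couplings only needs an absolutely continuous component. Arbitrary sign changes
on a bounded set are allowed. For exponentially decaying potentials of any sign it is enough
that the distribution has infinite support, which is sharp. Slowly decaying oscillating
tails are treated under a condition on the periodized potential. The main tool is a cluster
property: after averaging over one coupling constant, the logarithm of the norm of the
transfer matrix is additive up to an error independent of the length of the sample.
\end{abstract}

\section{Introduction}

This paper deals with the alloy-type operators
\begin{equation}\label{model}
H(\alpha)=-\frac{d^2}{dx^2}+V_\alpha,\qquad V_\alpha=V_0+\sum_{j\in\Z}\alpha_jf(\cdot-j),
\end{equation}
in $L^2(\R)$. Throughout, $V_0\in L^1_{\rm loc}(\R)$ is real and $1$-periodic, and the
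single-site potential $f\in L^1(\R)$ is real and nonzero. The couplings $\alpha_j$ are
i.i.d., with distribution $\mu$ supported in a finite interval $[-B,B]$. If
$\phi(y,x;Q)$ is the transfer matrix of $u''=Qu$ from $x$ to $y$, the Lyapunov exponent is
\begin{equation}\label{gamma}
\gamma(E)=\lim_{n\to\infty}\frac{L_n(E)}{n}=\inf_n\frac{L_n(E)}{n},\qquad
L_n(E)=\E\log\|\phi(n,0;V_\alpha-E)\|.
\end{equation}
An energy $E\in\R$ with $\gamma(E)=0$ is called critical.

Kostrykin and Schrader \cite[Theorem 5.6]{KS1} treated the case where $V_0=0$, $f\geq0$ is
supported in $[-1/2,1/2]$, and $\mu$ has a continuous density. They showed that the positive
critical energies form a discrete set, which they described through the scattering data of
$\alpha f$. They expected critical energies to be absent as soon as $\supp\mu$ has a
non-isolated point (\cite{KS2}, see the discussion in \cite{DSS2}). Discreteness was extended
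to all nontrivial $\mu$ by Damanik, Sims and Stolz \cite{DSS1,DSS2}; see also \cite{Bucaj}.
Killip and Sims \cite{KiSi}, building on work of Stolz \cite{Stolz}, proved that at a fixed
energy the reflection amplitude of a compactly supported $\alpha f$ vanishes only for a
discrete set of $\alpha$. Together with Furstenberg's theorem \cite{Fu}, their result
settles the question when the translates of $f$ do not overlap. They explicitly left aside
potentials of non-compact support.

Once the translates overlap, the transfer matrices are dependent. For $f$ of infinite range
the process $V_\alpha$ may even be deterministic. Kirsch, Kotani and Simon \cite{KKS}
excluded absolutely continuous spectrum for classes of such $f$, which amounts to
$\gamma(E)>0$ for almost every $E$. On the lattice, Avila, Damanik and Zhang \cite{ADZ}
proved that the critical energies are discrete when the dependence on distant variables
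decays exponentially. Other lattice results concern weak coupling \cite{SSB}, finite range
\cite{DGK} and Markov potentials \cite{PaSh}.

We prove that
\begin{equation}\label{main}
\gamma(E)>0\qquad\text{for every }E\in\R
\end{equation}
under each of the following hypotheses. ``Constant sign'' means $\geq0$ a.e.\ or $\leq0$ a.e.
\begin{itemize}
\item[(A)] For some $b>0$ the function $f$ has constant sign on each of the half-lines
$(-\infty,-b)$ and $(b,\infty)$, and $\mu$ has a nonzero absolutely continuous component
(Theorem \ref{thmA}).
\item[(B)] $e^{a|x|}f\in L^1(\R)$ for some $a>0$, and $\supp\mu$ is infinite
(Theorem \ref{thmB}).
\item[(C)] The periodic function $F=\sum_jf(\cdot-j)$ is nonzero and has constant sign, and
$\mu$ has a density of bounded variation (Theorem \ref{thmC}).
\end{itemize}
For a density of bounded variation we also obtain $\gamma(E)>0$ at all sufficiently large
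$E$, for every $f\in L^1(\R)$ with $\int f\neq0$. In cases (A) and (C) we prove moreover that
\begin{equation}\label{finite}
0\leq L_n(E)-n\gamma(E)\leq C\qquad\text{for all }n\in\N,
\end{equation}
locally uniformly in $E$. Hence $\gamma$ is continuous and bounded away from zero on compact
sets. For $V_0=0$ and $E>0$, the mean of $\log|T|$ for a sample of length $n$ with
transmission amplitude $T$ equals $-n\gamma(E)+O(1)$.

Case (A) contains every nonnegative integrable $f$. This range is optimal, since for
$f\geq0$ and $\alpha_j\geq1$ the series in (\ref{model}) is locally integrable only if
$f\in L^1(\R)$. Case (B) confirms the expectation of Kostrykin and Schrader for all
exponentially decaying $f$. Here ``infinite'' cannot be replaced by any finite cardinality.
Indeed, if $V_0=0$, $f=\chi_{[0,1]}$ and $\supp\mu=\{E-\pi^2k^2:1\leq k\leq m\}$, then the
transfer matrix of each unit cell is $\pm I$, and $\gamma(E)=0$. Nor can $f$ be allowed to
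be a measure, because the point interaction has the critical energies $\pi^2k^2$
\cite[Example 1]{KS1}.

We expect (\ref{main}) to hold for every nonzero $f\in L^1(\R)$ when $\mu$ has a density,
but we do not prove this. A counterexample with a density of bounded variation would need
sign changes arbitrarily far out and slower than exponential decay, and $F$ would have to
change sign or vanish identically.

The proof in case (A) has two parts. In Section 3 we show that cutting a sample in two
changes $\log\|\phi\|$ by a bounded amount, on average over the coupling at the cut,
whatever the potential far away. The idea that $\log|T|$ becomes additive after averaging
goes back to \cite{ATAF}, and for $f\geq0$ our estimate is a logarithmic form of spectral
averaging \cite{SW}. Sign changes are handled by a resolvent bound at large imaginary
coupling. In Section 4 we show, for every $f$, that each energy lies in a gap of some
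periodic realization of (\ref{model}). Long pieces of this realization occur with positive
frequency, and each contributes more growth than its two cuts can remove.

In case (B) we use the entropy method of Furstenberg \cite{Fu} and Ledrappier \cite{Le}; see
also \cite{GK}. As in \cite{Viana,ADZ}, the assumption $\gamma(E)=0$ allows one to control
exponentially small tails. The non-degeneracy that is needed is an extension of the theorem
of Killip and Sims. In case (C) we average along a linear combination of translates of $f$,
a device used for Wegner estimates in \cite{KV,Ves}.

\section{Auxiliary Results}

Let $Q\in L^1_{\rm loc}(\R)$ be complex valued. For solutions of $u''=Qu$ we write
$\vec u=(u,u')^T$, so that $\vec u(y)=\phi(y,x;Q)\vec u(x)$. They satisfy
\begin{equation}\label{flux}
\Im(\bar uu')(y)-\Im(\bar uu')(x)=\int_x^y\Im Q\,|u|^2 .
\end{equation}
Put $\ell(x,y;Q)=\log\|\phi(y,x;Q)\|$. Since $\det\phi=1$, the function $\ell$ is
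nonnegative, symmetric, and satisfies the triangle inequality. Moreover
\begin{equation}\label{gronwall}
\ell(x,y;Q)\leq\int_x^y(1+|Q|),\qquad x\leq y.
\end{equation}
For real $Q$ and real $u\neq0$ the same integral bounds the change of the argument of
$\vec u\in\R^2$. The failure of additivity is measured by
\[
D(x,t,y;Q)=\ell(x,t;Q)+\ell(t,y;Q)-\ell(x,y;Q).
\]
It satisfies $0\leq D\leq2\min\{\ell(x,t;Q),\ell(t,y;Q)\}$.

We give $\Omega=[-B,B]^\Z$ the product topology. For each compact interval $J$ the map
$\alpha\mapsto V_\alpha$ is continuous from $\Omega$ to $L^1(J)$, so its range is compact.
When $E$ is fixed we write $\alpha$ in place of $Q=V_\alpha-E$ in $\phi$, $\ell$ and $D$, or
omit this argument. We set $K_0=\sup_\alpha\int_0^1(1+|V_\alpha-E|)$.

For $g\in L^1_{\rm loc}(\R)$ and fixed $x,y$, the matrix $\phi(y,x;Q+zg)$ is entire in $z$.
Gronwall's inequality for the vector $(ku,u')$, with $k=\sqrt{1+|z|}$, gives
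\begin{equation}\label{order}
\|\phi(y,x;Q+zg)\|\leq Ce^{C\sqrt{|z|}}.
\end{equation}
Next, write $\phi(t)=\phi(t,0;Q)$. The matrix $Y(t)=\phi(t)^{-1}\phi(t,0;Q+g)$ solves
\begin{equation}\label{Y}
Y'=g\,\phi^{-1}\begin{pmatrix}0&0\\1&0\end{pmatrix}\phi\;Y,
\qquad\text{so}\qquad
\|Y(t)Y(s)^{-1}-I\|\leq\exp\Big|\int_s^t|g|\,\|\phi\|^2\Big|-1 .
\end{equation}
If $\int_\R|g|\|\phi\|^2<\infty$, we can therefore define
\[
\Lambda(g;Q)=Y(+\infty)Y(-\infty)^{-1}.
\]
This matrix depends continuously on the coefficient in (\ref{Y}), taken in $L^1(\R)$. It
describes scattering by $g$ on the background $Q$, and plays the role of the matrix
$\Lambda$ of \cite{KS1}.

\begin{lemma}\label{type}
Let $Q,g$ be real with $\int|g|\|\phi\|^2<\infty$, and let $\Lambda(z)=\Lambda(zg;Q)$. Suppose
that, for some real positive definite matrix $\Pi$, the matrix
$\Lambda(\lambda)^T\Pi\Lambda(\lambda)$ is constant on a bounded infinite subset of $\R$.
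Then $\Lambda(z)=I$ for all $z\in\C$.
\end{lemma}

\begin{proof}
The function $\Lambda$ is entire, so $\Lambda^T\Pi\Lambda$ is constant. Hence $\Lambda$ is
bounded on $\R$. Using (\ref{order}) on a large interval and (\ref{Y}) outside it, we get
$\|\Lambda(z)\|\leq C_\epsilon e^{\epsilon|z|}$ for every $\epsilon>0$. By the theorems of
Phragm\'en--Lindel\"of and Liouville, $\Lambda(z)=\Lambda(0)=I$.
\end{proof}

The next lemma is a quantitative form of the oscillation argument in \cite{Stolz,KiSi}.

\begin{lemma}\label{osc}
Let $J$ be a compact interval, and let $Q,g\in L^1(J)$ be real with $g>0$ on a set of
positive measure. There is $c>0$ such that, for all large $\lambda$, every real solution of
$u''=(Q-\lambda g)u$ has at least $c\sqrt\lambda$ zeros in $J$.
\end{lemma}

\begin{proof}
Take a real $\psi\in C_0^\infty(-1,1)$ with $\int\psi^2=1$, and set
$\psi_{x,\epsilon}=\epsilon^{-1/2}\psi((\cdot-x)/\epsilon)$. As $\epsilon\to0$, the functions
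$x\mapsto\int_J g\psi_{x,\epsilon}^2$ and $x\mapsto\int_J Q\psi_{x,\epsilon}^2$ tend to $g$
and $Q$ in $L^1(J)$. Hence there is $\delta>0$ such that, for small $\epsilon$, the set of
$x$ with
\[
[x-\epsilon,x+\epsilon]\subset J,\qquad\int g\psi_{x,\epsilon}^2\geq\delta,\qquad
\int Q\psi_{x,\epsilon}^2\leq\delta^{-1}
\]
has measure at least $\delta$. It contains the centers of at least $\delta/(4\epsilon)$
disjoint intervals $[x-\epsilon,x+\epsilon]$. For $\lambda=C\epsilon^{-2}$ with $C$ large,
the form of $-d^2/dx^2+Q-\lambda g$ is negative on each of the corresponding
$\psi_{x,\epsilon}$. By Sturm's theorem each of these intervals contains a zero of $u$.
\end{proof}

We now turn to large imaginary coupling. The following bound is related to the resolvent
estimates for self-adjoint operators in Pontryagin spaces \cite{Langer}. We give a direct
proof.

\begin{lemma}\label{resolvent}
Let $J=[x_-,x_+]$, let $Q,g\in L^1(J)$ be real with $g\neq0$, and let $\kappa_\pm\in\R$. Let
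$\mathcal D$ be a closed subspace of $H^1(J)$ containing $H^1_0(J)$. Define bounded
self-adjoint operators on $\mathcal D$, with the inner product of $H^1(J)$, by
\[
(w,Av)=\int_J(\bar w'v'+Q\bar wv)+\sum_\pm\kappa_\pm(\bar wv)(x_\pm),\qquad
(w,Gv)=\int_Jg\bar wv .
\]
Then there is $c>0$ such that $\|(A+itG)v\|\geq ct^{-2}\|v\|$ for all $v\in\mathcal D$ and
all large $t$.
\end{lemma}

\begin{proof}
The operators $A-I$ and $G$ are compact. We first show that
\begin{equation}\label{chain}
Gw=0\ \text{ and }\ Aw=Gr\qquad\Longrightarrow\qquad w=0\ \text{ and }\ Gr=0 .
\end{equation}
The first equation says that $w=0$ a.e.\ on $Z=\{g\neq0\}$. By the second, $w'$ is
absolutely continuous and $-w''+Qw=gr$. The derivative of an absolutely continuous function
vanishes a.e.\ on its zero set, so $w'=w''=0$ a.e.\ on $Z$. Thus $gr=0$ a.e. Now $w''=Qw$,
and $w=w'=0$ at some point. This proves (\ref{chain}).

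Let $\mathcal K=\{w\in\ker G:Aw\perp\ker G\}$. This space is finite dimensional, because
$(w,Aw)=0$ on it and $A-I$ is compact. By (\ref{chain}), $A$ is injective on $\mathcal K$.

If the lemma is false, there are unit vectors $v$, along a sequence $t\to\infty$, such that
$e=(A+itG)v$ has norm $o(t^{-2})$. Write $v=w+r$ with $w\in\mathcal K$ and
$r\perp\mathcal K$. Then
\begin{equation}\label{wr}
Aw+Ar+itGr=e .
\end{equation}
Hence $\|w\|\leq C(\|e\|+t\|r\|)$. It follows that $\|r\|\geq c/t$ and $\|e\|=o(\|r\|^2)$.
Pairing (\ref{wr}) with $\tilde w\in\ker G$ gives
\begin{equation}\label{pair}
(\tilde w,Ar)=(\tilde w,e).
\end{equation}
In particular $|(r,Aw)|\leq\|e\|$. Pairing (\ref{wr}) with $r$ and taking real parts, we
obtain $|(r,Ar)|\leq2\|e\|$.

Let $r_0$ be a weak limit point of $\hat r=r/\|r\|$. Since $(\hat r,A\hat r)\to0$ and $A-I$
is compact, $r_0\neq0$. Also $r_0\perp\mathcal K$, and $Ar_0\perp\ker G$ by (\ref{pair}).
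Dividing (\ref{wr}) by $it\|r\|$, we see that $Gr_0$ lies in the finite dimensional space
$A\mathcal K$. By (\ref{chain}), $Gr_0=0$. Thus $r_0\in\mathcal K$, a contradiction.
\end{proof}

\begin{lemma}\label{barrier}
Let $Q,g\in L^1(b,b')$ be real, with $g\neq0$ and $\sigma g\geq0$ for a sign $\sigma=\pm1$.
For each $m\in\N$ there is $C_m$ with the following property. If $t\geq1$,
$u''=(Q+itg)u$ and $\sigma\Im(\bar uu')(b')\leq0$, then
\[
|u(b')|\leq C_mt^{-m}|u(b)| .
\]
\end{lemma}

\begin{proof}
By complex conjugation we may take $\sigma=1$. Let $s(\cdot;z)$ be the solution for $Q+zg$
with $s(b)=0$ and $s'(b)=1$. By (\ref{flux}), $\Im(\bar ss')(b')=\Im z\int g|s|^2$. Hence
$s(b';z)$ has only real zeros, and $h(z)=s'(b';z)/s(b';z)$ maps the upper half-plane $\C_+$
into itself. By the Herglotz representation, $\Im h(it)\geq c/t$ for $t\geq1$.

By Lemma \ref{osc}, the Pr\"ufer angle of $s(\cdot;\lambda)$ at $b'$ is unbounded as
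$\lambda\to-\infty$. So $s(b';\cdot)$ has infinitely many zeros $\lambda_k\neq0$. By
(\ref{order}) and Hadamard's theorem, $s(b';z)=Cz^n\prod_k(1-z/\lambda_k)$. Therefore
$|s(b';it)|$ grows faster than any power of $t$. Finally, if $u(b')\neq0$, constancy of the
Wronskian gives
\[
|u(b)|=|u(b')|\,|s(b';it)|\,\Big|h(it)-\frac{u'(b')}{u(b')}\Big|
\geq\frac ct\,|u(b')|\,|s(b';it)| .\qedhere
\]
\end{proof}

\section{Cluster Property of the Transfer Matrix}

We first reduce the estimate of $D$ to a statement about Wronskians. Fix a real
$g\in L^1(\R)$, an interval $J=[-b',b']$ with $b'\geq0$, signs $\sigma_\pm$, and $\rho>0$.
Let $U=\{z\in\C_+:|z|<2\rho\}$. Consider a family of triples $(Q,x,y)$ with $x\leq-b'$ and
$y\geq b'$, where the $Q\in L^1_{\rm loc}(\R)$ are real and bounded in $L^1(J)$. Let
$u_\pm(\cdot;z)$ be solutions for $Q+zg$ such that $\vec u_-(x)$ and $\vec u_+(y)$ are
standard basis vectors. There are four such pairs for each triple. Suppose that all of them
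satisfy
\begin{equation}\label{sign}
\pm\sigma_\pm\Im(\bar u_\pm u_\pm')(\pm b')\leq0
\end{equation}
for $z\in\overline U$. We normalize by
\[
\psi_\pm=\frac{u_\pm}{(u_\pm'\mp i\sigma_\pm u_\pm)(\pm b')},\qquad
W(z)=\psi_-\psi_+'-\psi_-'\psi_+ .
\]
Since $|u'\mp i\sigma u|^2=|\vec u|^2\mp2\sigma\Im(\bar uu')$, the denominators do not
vanish, and
\begin{equation}\label{normal}
2^{-1/2}\leq|\vec\psi_\pm(\pm b';z)|\leq1 .
\end{equation}
For real $z$ this norm equals $1$. The functions $W$ are thus holomorphic in $U$,
continuous on $\overline U$, and uniformly bounded.

\begin{lemma}\label{wronskian}
If no sequence of these functions $W$ tends to zero locally uniformly in $U$, then
$\int_{-\rho}^\rho D(x,0,y;Q+\lambda g)\,d\lambda$ is bounded on the family.
\end{lemma}

\begin{proof}
Fix a closed disc $U_0\subset U$. By Vitali's theorem there is $c>0$ such that each $W$
satisfies $|W(z_0)|\geq c$ at some $z_0\in U_0$. The harmonic measure of $U$ at $z_0$ has a
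density on $[-\rho,\rho]$ which is bounded below, uniformly in $z_0\in U_0$. Since $\log|W|$
is subharmonic and uniformly bounded above, it follows that
\[
\int_{-\rho}^\rho\log^-|W(\lambda)|\,d\lambda\leq C,\qquad \log^-=\max\{-\log,0\}.
\]
For real $\lambda$ the Wronskian of $u_-$ and $u_+$ is, up to sign, an entry of $\phi(y,x)$.
Hence
\[
\|\phi(y,x)\|\geq|W(\lambda)|\,|\vec u_-(-b')|\,|\vec u_+(b')| .
\]
For one of the four pairs, $|\vec u_-(-b')|\,|\vec u_+(b')|\geq
\frac12\|\phi(-b',x)\|\,\|\phi(b',y)\|$. With (\ref{gronwall}) on $J$ this gives
$D\leq C+\sum\log^-|W(\lambda)|$, where the sum is over the four pairs.
\end{proof}

\begin{theorem}\label{cluster}
Let $f$ be as in (A). There is a compact interval $J$ with the following property. For each
compact set $\mathcal Q\subset L^1(J)$ and each $\rho>0$ there is $C$ such that
\begin{equation}\label{clusterbound}
\int_{-\rho}^\rho D(x,0,y;Q+\lambda f)\,d\lambda\leq C
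\end{equation}
for all $x\leq0\leq y$ and all real $Q\in L^1_{\rm loc}(\R)$ with $Q|_J\in\mathcal Q$.
\end{theorem}

\noindent\textit{Remark.} No bound on $Q$ outside $J$ is assumed. This is why the rate of
decay of $f$ plays no role.

\begin{proof}
Enlarge $b$ so that $f\neq0$ in $L^1(-b,b)$, and choose signs with $\sigma_\pm f\geq0$ on
$\{\pm x>b\}$. Call the side $\pm$ empty if $f=0$ a.e.\ on $\{\pm x>b\}$. Choose $b'>b$ so
that $f$ is not a.e.\ zero on $\{b<\pm x<b'\}$ for each nonempty side. Let $J=[-b',b']$.

If $x$ or $y$ lies in $J$, then (\ref{clusterbound}) follows from (\ref{gronwall}). For the
other triples we apply Lemma \ref{wronskian} with $g=f$. By (\ref{flux}), the relations
(\ref{sign}) and (\ref{normal}) hold for all $z\in\overline{\C_+}$.

Suppose that a sequence of the functions $W$ tends to zero in $U$. Pass to a subsequence
along which the potentials converge in $L^1(J)$, and call their limit $Q$. By Montel's
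theorem we may also assume that the vectors $\vec\psi_\pm(\pm b';z)$ converge locally
uniformly in $\C_+$. By (\ref{normal}) their limits have no zeros. On an empty side the
limit is independent of $z$ and is a multiple of a real vector. The limit of the Wronskians
is holomorphic in $\C_+$ and zero in $U$, so it vanishes identically.

Consequently, for every $t>0$ there is a solution of $u''=(Q+itf)u$ on $J$, with
$\|u\|_{H^1(J)}=1$, such that:
\begin{itemize}
\item on a nonempty side, $\pm\sigma_\pm\Im(\bar uu')(\pm b')\leq0$;
\item on an empty side, $u$ satisfies a real boundary condition independent of $t$.
\end{itemize}
By Lemma \ref{barrier} and its mirror image, $u(\pm b')=O(t^{-4})$ on each nonempty side.

In Lemma \ref{resolvent} take $g=f$. Choose $\mathcal D$ and $\kappa_\pm$ to represent the
Dirichlet condition on the nonempty sides and the given real condition on the empty sides.
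Integration by parts shows that the sesquilinear form defining $A+itG$, extended to
$H^1(J)$, vanishes on $(w,u)$ for all $w\in\mathcal D$. Subtracting from $u$ an affine
function of size $O(t^{-4})$, we obtain $v\in\mathcal D$ with $\|v\|\to1$ and
$\|(A+itG)v\|=O(t^{-3})$. This contradicts Lemma \ref{resolvent}.
\end{proof}

\section{Existence of Gaps for Periodic Couplings}

In this section $f$ is any nonzero real function in $L^1(\R)$. The discriminant of a
$p$-periodic $Q$ is $\tr\phi(p,0;Q)$. We need a standard stability property.

\begin{lemma}\label{cone}
Let $Q$ be complex valued and $p$-periodic, with discriminant outside $[-2,2]$. There are
$\delta,\kappa,C>0$ such that $\ell(0,kp;\widetilde Q)\geq\kappa k-C$ whenever
$\|\widetilde Q-Q\|_{L^1(ip,(i+1)p)}\leq\delta$ for $0\leq i<k$.
\end{lemma}

\begin{proof}
In a suitable basis $\phi(p,0;Q)=\operatorname{diag}(\zeta,\zeta^{-1})$ with $|\zeta|>1$.
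Every matrix close to this one preserves the cone $|\xi_2|\leq|\xi_1|$, and on this cone it
multiplies $|\xi_1|$ by at least $|\zeta|^{1/2}$.
\end{proof}

\begin{theorem}\label{gap}
Let $\Sigma\subset[-B,B]$ be uncountable and let $E\in\R$. There are $q\in\N$ and a
$q$-periodic sequence $\beta\in\Sigma^\Z$ such that $|\tr\phi(q,0;V_\beta-E)|>2$.
\end{theorem}

\begin{proof}
Suppose that all these discriminants lie in $[-2,2]$. Let $F_p=\sum_jf(\cdot-pj)$. Since
$\|F_p-f\|_{L^1(-p/2,p/2)}\to0$, we can fix $p\in\N$ with $F_p\neq0$. Fix $s_0\in\Sigma$,
and let $\Delta(s)$ be the discriminant of the $p$-periodic potential
\[
Q_s=V_0-E+s_0\sum_{j\notin p\Z}f(\cdot-j)+sF_p .
\]
The entire function $\Delta$ is not constant. Otherwise $\Delta\equiv2\cos\theta$ with
$\theta$ real, and for each $s=it$ there would be a nonzero solution with
$\vec v(p)=e^{i\theta}\vec v(0)$. This is excluded by Lemma \ref{resolvent}, with $g=F_p$,
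$\kappa_\pm=0$ and $\mathcal D=\{v\in H^1(0,p):v(p)=e^{i\theta}v(0)\}$.

As $\Sigma$ is uncountable, there is $s\in\Sigma$ with $\Delta(s)=2\cos\theta$ and
$\theta/\pi$ irrational. Put $Q=Q_s$ and $M=\phi(p,0;Q)$. In a suitable real basis $M$ is a
rotation by $\theta$. In particular $\phi(t,0;Q)$ is bounded in $t$.

For $k\in\N$ let $g_k=\sum_{j=1}^kf(\cdot-pj)$. We claim that
\begin{equation}\label{invisible}
\Lambda(zg_k;Q)=I\qquad\text{for all }z\in\C .
\end{equation}
Let $s+\lambda\in\Sigma$, and let $d>k$ be an integer. The potential
$Q+\lambda\sum_mg_k(\cdot-2dpm)$ comes from a $2dp$-periodic sequence in $\Sigma^\Z$. Its
transfer matrix over $[-dp,dp]$ is $M^d\Lambda_dM^d$, where
\[
\Lambda_d=\Lambda\Big(\lambda\chi_{[-dp,dp]}\sum_mg_k(\cdot-2dpm);Q\Big)
\longrightarrow\Lambda:=\Lambda(\lambda g_k;Q),\qquad d\to\infty .
\]
Thus $|\tr(M^{2d}\Lambda_d)|\leq2$. In the chosen basis every rotation $O$ is a limit point
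of $M^{2d}$, so $|\tr(O\Lambda)|\leq2$. By the polar decomposition,
$\max_O\tr(O\Lambda)=\|\Lambda\|+\|\Lambda\|^{-1}$ in this basis. Hence $\Lambda$ is a
rotation for every $\lambda\in\Sigma-s$, and Lemma \ref{type} gives (\ref{invisible}).

Now fix $z\in\C$ with $\Delta(s+z)\notin[-2,2]$. Since $f\in L^1(\R)$, we have
$\int_{\R\setminus[0,kp]}|g_k|=o(k)$. By (\ref{Y}), the factors $Y(+\infty)Y(kp)^{-1}$ and
$Y(-\infty)^{-1}$ of $\Lambda(zg_k;Q)$, and their inverses, have norm $e^{o(k)}$. So
(\ref{invisible}) implies $\|Y(kp)\|=e^{o(k)}$, that is,
\[
\ell(0,kp;Q+zg_k)=o(k).
\]
On the other hand, the norm of $g_k-F_p$ in $L^1(ip,(i+1)p)$ is as small as we wish for
$r\leq i<k-r$, with $r$ independent of $k$. Apply Lemma \ref{cone} for $Q+zF_p$ on these
periods, and (\ref{gronwall}) on the remaining $2r$. This gives
$\ell(0,kp;Q+zg_k)\geq\kappa k-C$, a contradiction.
\end{proof}

\section{Positivity of the Lyapunov Exponent\\ and Decay of the Transmission Coefficient}

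Let $\mu$ have a nonzero absolutely continuous component. Fix a Borel set
$\Gamma\subset[-B,B]$ with $\mu(\Gamma)>0$ such that $\mu|_\Gamma$ has a bounded density.
Given a partition of $[-B,B]$ into finitely many intervals, we intersect these intervals
with $\Gamma$ and with its complement, and call the resulting sets cells. Let $\mathcal F$
be the $\sigma$-algebra that records the cell of each $\alpha_j$. Conditionally on
$\mathcal F$ the couplings are independent, and each is distributed according to the
normalized restriction of $\mu$ to its cell.

\begin{lemma}\label{criterion}
Fix $E\in\R$. Suppose that for each such partition there is $C_2$ with
\begin{equation}\label{cut}
\E\{D(x,t,y)\mid\mathcal F\}\leq C_2\qquad\text{a.s.\ on }\{\alpha_t\in\Gamma\}
\end{equation}
for all integers $x\leq t\leq y$. Then $\gamma(E)>0$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{gap} to the uncountable set $\Sigma=\supp\mu|_\Gamma$, and let $\beta$
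and $q$ be as there. Suppose that $\alpha\in\Omega$ satisfies $|\alpha_j-\beta_j|\leq\eta$
for $0\leq j\leq kq$. For $r\leq i<k-r$ we then have
\[
\|V_\alpha-V_\beta\|_{L^1(iq,(i+1)q)}\leq q\eta\|f\|_1+2Bq\int_{|x|\geq rq}|f| .
\]
Fix $\eta$ small and $r$ large. By Lemma \ref{cone} and (\ref{gronwall}), every such
$\alpha$ satisfies
\begin{equation}\label{gain}
\ell(0,kq;\alpha)\geq\kappa k-C_1,
\end{equation}
with $\kappa>0$ and $C_1$ independent of $k$.

Take a partition into intervals of length at most $\eta/2$. This fixes $C_2$. Since
$\beta_j\in\Sigma$, there is a cell $I_j\subset\Gamma\cap[\beta_j-\eta,\beta_j+\eta]$ with
$\mu(I_j)>0$. Now choose $k$ with $\kappa k-C_1\geq2C_2+1$, and put $P=(k+1)q$. Call an
integer $i$ good if $\alpha_{iP+j}\in I_j$ for $0\leq j\leq kq$. This event belongs to
$\mathcal F$, and its probability $\pi_0>0$ does not depend on $i$.

Let $m$ be the number of good $i$ with $0\leq i<n$. Let $t_1<\dots<t_{2m}$ be the
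corresponding points $iP$ and $iP+kq$, and let $t_{2m+1}=nP$. By the definition of $D$,
\[
\ell(0,nP)\geq\sum_{j=1}^{2m}\big[\ell(t_j,t_{j+1})-D(0,t_j,t_{j+1})\big].
\]
The points $t_j$ are $\mathcal F$-measurable, and $\alpha_{t_j}\in\Gamma$ for $j\leq2m$.
Hence (\ref{cut}) and (\ref{gain}) give
\[
\E\{\ell(0,nP)\mid\mathcal F\}\geq m(\kappa k-C_1-2C_2)\geq m .
\]
Therefore $L_{nP}(E)\geq n\pi_0$, and $\gamma(E)\geq\pi_0/P$.
\end{proof}

\begin{theorem}\label{thmA}
Assume (A). Then $\gamma(E)>0$ for every $E\in\R$. The bound (\ref{finite}) holds uniformly
for $E$ in compact sets, and $\gamma$ is continuous.
\end{theorem}

\begin{proof}
Let $E$ range over a compact set. We apply Theorem \ref{cluster} with $\rho=B$ and with
$\mathcal Q$ the set of all $(V_\alpha-E)|_J$, $\alpha\in\Omega$. By stationarity it is
enough to check (\ref{cut}) for $t=0$. Condition on $\mathcal F$ and on all $\alpha_j$ with
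$j\neq0$. On $\{\alpha_0\in\Gamma\}$ the conditional density of $\alpha_0$ is bounded by a
constant depending only on the partition. So (\ref{clusterbound}) gives (\ref{cut}),
uniformly in $E$. Positivity follows from Lemma \ref{criterion}.

Now use the partition with the single interval $[-B,B]$. Let $\tau$ be the first index
$j\geq0$ with $\alpha_j\in\Gamma$. It is $\mathcal F$-measurable and has finite mean. For
$m,n\in\N$ the triangle inequality gives
\[
D(-m,0,n)\leq2K_0\tau+\mathbf 1_{\{\tau\leq n\}}D(-m,\tau,n).
\]
Taking expectations, we get $L_{m+n}\geq L_m+L_n-C$. Hence $L_{kn}\geq k(L_n-C)$ and
$n\gamma\geq L_n-C$. Together with (\ref{gamma}) this is (\ref{finite}). In particular
$\gamma$ is the locally uniform limit of the continuous functions $L_n/n$.
\end{proof}

\noindent\textit{Remark.} Let $V_0=0$, and let $T^{(n)}(E)$ be the transmission amplitude of
$V_\alpha\chi_{[0,n]}$ at energy $E>0$. In the basis of plane waves the transfer matrix of
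this potential has norm $(1+|R^{(n)}|)/|T^{(n)}|$, where $R^{(n)}$ is the reflection
amplitude; see \cite[Section 5]{KS1}. Thus $\ell(0,n)+\log|T^{(n)}(E)|$ is bounded. By
Theorem \ref{thmA} and the subadditive ergodic theorem, at each $E>0$ the transmission
coefficient almost surely decays exponentially in $n$. Moreover,
\[
\E\log|T^{(n)}(E)|=-n\gamma(E)+O(1)
\]
uniformly on compact subsets of $(0,\infty)$.

\section{Exponentially Decaying Single-Site Potentials}

Here $f$ may change sign arbitrarily, and $\mu$ may be purely atomic.

\begin{theorem}\label{thmB}
Assume (B). Then $\gamma(E)>0$ for every $E\in\R$.
\end{theorem}

Fix $E$. For $K\geq1$ consider the compact set
\[
\Omega_K=\{\alpha\in\Omega:\|\phi(x,0;\alpha)\|\leq Ke^{a|x|/4}\text{ for all }x\in\R\}.
\]
For $\alpha\in\Omega_K$ and $X\geq0$,
\begin{equation}\label{tail}
\int_{|x|>X}|f(x)|\,\|\phi(x,0;\alpha)\|^2dx\leq CK^2e^{-aX/2}.
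\end{equation}
Hence $\Lambda_\alpha(\lambda)=\Lambda(\lambda f;V_\alpha-E)$ is jointly continuous on
$\Omega_K\times\R$ and extends to an entire function of $\lambda$. Real matrices act on the
projective line $\R\mathrm P^1$ and on the measures on it.

\begin{lemma}\label{nomeasure}
Let $\alpha\in\Omega_K$. There are no probability measures $\nu,\nu'$ on $\R\mathrm P^1$ such
that $\Lambda_\alpha(\lambda)\nu=\nu'$ for all $\lambda\in\supp\mu$.
\end{lemma}

\begin{proof}
We first show that, for nonzero $v,w\in\R^2$, the vector $\Lambda_\alpha(\lambda)v$ is
parallel to $w$ for only finitely many $\lambda\in[-B,B]$. Otherwise this holds for all
$\lambda\in\R$ by analyticity, and $\lambda=0$ shows that $w$ is parallel to $v$. Let $Y$ be
as in (\ref{Y}) with $Q=V_\alpha-E$ and $g=\lambda f$, and put
\[
\xi_\lambda(t)=Y(t)Y(-\infty)^{-1}v .
\]
The increment of $\arg\xi_\lambda$ over the whole line is continuous in $\lambda$, lies in
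$\pi\Z$, and vanishes at $\lambda=0$. So it is always zero. For large $|\lambda|$ let
$X=(2/a)\log|\lambda|$. By (\ref{Y}) and (\ref{tail}), the increments over $\{\pm t>X\}$ are
$O(1)$. Hence so is the increment over $[-X,X]$.

The vector $\vec u(t)=\phi(t,0;\alpha)\xi_\lambda(t)$ belongs to a real solution for
$V_\alpha-E+\lambda f$. It is the restriction to the diagonal of the nonvanishing map
$(s,t)\mapsto\phi(s,0;\alpha)\xi_\lambda(t)$ on $[-X,X]^2$. The increment of $\arg\vec u$
can therefore be computed along two sides of this square. The side $t=-X$ contributes $O(X)$.
The side $s=X$ contributes $O(1)$, since a fixed matrix in $\mathrm{SL}(2,\R)$ changes the
increment of the argument along any path by at most $\pi$. Thus $u$ has $O(\log|\lambda|)$
zeros in $[-X,X]$. For one sign of $\lambda$ this contradicts Lemma \ref{osc}.

Now suppose that $\nu,\nu'$ exist. If $\nu$ has an atom, each $\Lambda_\alpha(\lambda)$ with
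$\lambda\in\supp\mu$ maps it to one of the finitely many atoms of $\nu'$ of the same mass.
One image occurs infinitely often, which we have just excluded. If $\nu$ has no atoms,
neither has $\nu'$. The stabilizer of $\nu'$ in $\mathrm{SL}(2,\R)$ is then compact, because
an unbounded sequence of matrices would contract $\nu'$ to a point mass along a subsequence.
So the stabilizer preserves a positive definite form $\Pi$. It contains
$\Lambda_\alpha(\lambda)\Lambda_\alpha(\lambda')^{-1}$ for $\lambda,\lambda'\in\supp\mu$.
Hence $\Lambda_\alpha^T\Pi\Lambda_\alpha$ is constant on $\supp\mu$. Lemma \ref{type} gives
$\Lambda_\alpha\equiv I$, which again contradicts the first part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose that $\gamma(E)=0$. We proceed in three steps.

\emph{Step 1. Sites of slow growth.} Choose $m$ with $L_m+1\leq am/8$. By uniform continuity
there is $r$ such that $\ell(0,m;\alpha)$ changes by at most $1$ when the couplings outside
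$[-r,m+r]$ are changed. For a multiple $p$ of $m$ let
\[
h_i=\sup\{\ell(ip,(i+1)p;\alpha'):\alpha'\in\Omega,\ \alpha'_j=\alpha_j
\text{ for }ip<j<(i+1)p\}.
\]
These variables are bounded and i.i.d. Cutting $[0,p]$ into pieces of length $m$, we get
$\E h_0\leq ap/8+2K_0(r+m)$. Fix $p$ so large that $\E h_0<ap/4$. A random walk with negative
drift stays nonpositive forever with positive probability. Hence, with positive
probability, both $h_0+\dots+h_{k-1}$ and $h_{-1}+\dots+h_{-k}$ are at most $kap/4$ for all
$k\geq1$.

Let $K=e^{K_0p}$ and $(S^t\alpha)_j=\alpha_{j+t}$. Call $t\in p\Z$ slow if
$S^t\alpha'\in\Omega_K$ for every $\alpha'\in\Omega$ that agrees with $\alpha$ outside $p\Z$.
This event does not depend on the couplings in $p\Z$. We have shown that its probability
$\pi_1$ is positive.

Give $\R\mathrm P^1$ the metric $|\sin(\theta-\theta')|$, and let $\dist$ be the associated
Kantorovich distance between probability measures. It metrizes weak convergence and is at
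most the total variation distance. By Lemma \ref{nomeasure} and compactness there is
$\delta>0$ with
\begin{equation}\label{delta}
\int\dist(\Lambda_\alpha(\lambda)\nu,\nu')\,\mu(d\lambda)\geq\delta
\qquad\text{for all }\alpha\in\Omega_K\text{ and all }\nu,\nu' .
\end{equation}

\emph{Step 2. Factorization at a slow site.} Let $P$ be a large multiple of $p$, let
$N=(n+1)P$, and write $\lambda_i=\alpha_{iP}$ for $1\leq i\leq n$. Suppose that $t=iP$ is
slow. Obtain $\alpha'$ from $\alpha$ by replacing $\lambda_i$ with $0$, and $\alpha''$ by
replacing $\lambda_1,\dots,\lambda_i$ with $0$. Then
\begin{equation}\label{factor}
\phi(N,0;\alpha)=\phi(N,t;\alpha'')\,Z_1Z_2\,\phi(t,0;\alpha'),
\end{equation}
where
\[
Z_1=\phi(N,t;\alpha'')^{-1}\phi(N,t;\alpha'),\qquad
Z_2=\phi(N,t;\alpha')^{-1}\phi(N,0;\alpha)\phi(t,0;\alpha')^{-1}.
\]
Both $S^t\alpha'$ and $S^t\alpha''$ lie in $\Omega_K$. Since
\[
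\int_t^\infty|V_{\alpha'}-V_{\alpha''}|\,e^{a(x-t)/2}dx\leq C\sum_{k\geq1}e^{-akP},
\]
the bound (\ref{Y}) gives $Z_1=I+o(1)$ as $P\to\infty$. Next, $Z_2=Y(N-t)Y(-t)^{-1}$, where
$Y$ belongs to the background $S^t\alpha'$ and the perturbation $\lambda_if$. As
$t\geq P$ and $N-t\geq P$, (\ref{tail}) gives $Z_2=\Lambda_{S^t\alpha'}(\lambda_i)+o(1)$.
Finally, $S^t\alpha'$ and $S^t\alpha''$ agree at all sites $|j|<P$. By uniform continuity,
\[
Z_1Z_2=\Lambda_{S^t\alpha''}(\lambda_i)+o(1).
\]
All errors are uniform in $n$, $i$ and $\alpha$, and the matrices stay in a compact subset of
$\mathrm{SL}(2,\R)$. Fix $P$ so large that the projective actions of $Z_1Z_2$ and
$\Lambda_{S^t\alpha''}(\lambda_i)$ are everywhere within $\delta/2$ of each other.

\emph{Step 3. Entropy.} Condition on all couplings other than $\lambda_1,\dots,\lambda_n$.
This determines the slow sites. Let $\theta_0$ be an independent uniformly distributed point
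of $\R\mathrm P^1$, and let $\theta=\phi(N,0;\alpha)\theta_0$. The image of the uniform
measure under $M\in\mathrm{SL}(2,\R)$ has density at most $\|M\|^2$. The mutual information
$\mathcal I(\theta;\lambda_1,\dots,\lambda_n)$ is at most the mean relative entropy of the
conditional law of $\theta$ with respect to the uniform measure. By the chain rule,
\begin{equation}\label{info}
\sum_{i=1}^n\mathcal I(\theta;\lambda_i\mid\lambda_{i+1},\dots,\lambda_n)
=\mathcal I(\theta;\lambda_1,\dots,\lambda_n)
\leq2\,\E_{\lambda_1,\dots,\lambda_n}\ell(0,N).
\end{equation}

Let $t=iP$ be slow, and fix $\lambda_{i+1},\dots,\lambda_n$. Then $\alpha''$ is fixed, so
$\theta$ may be replaced by $\tilde\theta=\phi(N,t;\alpha'')^{-1}\theta$ in the $i$-th term.
The point $\phi(t,0;\alpha')\theta_0$ is independent of $\lambda_i$; let $\nu$ be its law.
Let $\nu_\lambda$ be the law of $\tilde\theta$ given $\lambda_i=\lambda$, and let
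$\nu'=\int\nu_\lambda\,\mu(d\lambda)$. By (\ref{factor}) and the choice of $P$,
\[
\dist(\nu_\lambda,\Lambda_{S^t\alpha''}(\lambda)\nu)\leq\delta/2 .
\]
So (\ref{delta}) gives $\int\dist(\nu_\lambda,\nu')\mu(d\lambda)\geq\delta/2$. By the
inequalities of Pinsker and Jensen, the $i$-th term in (\ref{info}) is at least
$\delta^2/2$.

Averaging over the remaining couplings, we get $2L_{(n+1)P}\geq n\pi_1\delta^2/2$ for all
$n$. This contradicts $\gamma(E)=0$.
\end{proof}

\section{Extension to Arbitrary Integrable Tails}

If all couplings can be moved at once, the sign condition on the tails of $f$ can be
replaced by one on $F=\sum_jf(\cdot-j)$.

\begin{theorem}\label{thmC}
Let $f\in L^1(\R)$, and let $\mu$ have a density of bounded variation.
\begin{itemize}
\item[(i)] If $F\neq0$ has constant sign, then all conclusions of Theorem \ref{thmA} hold.
\item[(ii)] If $\int f\neq0$, then they hold on a half-line $[E_0,\infty)$.
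\end{itemize}
\end{theorem}

\begin{proof}
Replacing $(f,\alpha)$ by $(-f,-\alpha)$ if necessary, we may assume that
$\int_0^1F=\int f>0$. We use only the property
\begin{equation}\label{pos}
\int_0^1Fu^2>0\quad\text{for all }\alpha\in\Omega\text{ and all real solutions }
u\neq0\text{ of }u''=(V_\alpha-E)u .
\end{equation}
In case (i) this is clear. In case (ii) let $E=k^2$. Up to a constant factor,
$u(x)=\sin(kx+\vartheta)+O(1/k)$ on $[0,1]$, uniformly in $\alpha$. So (\ref{pos}) holds for
large $E$ by the Riemann--Lebesgue lemma.

Let $E$ range over a compact set on which (\ref{pos}) holds. Separating real and imaginary
parts extends (\ref{pos}) to complex solutions, with $|u|^2$ in place of $u^2$. By
compactness there is $\delta>0$ such that
\begin{equation}\label{stable}
\int_0^1\widetilde F|u|^2\geq\delta\max_{[0,1]}|\vec u|^2
\end{equation}
whenever $\widetilde F$ is real, $u''=Qu$ with $Q$ complex valued, and both
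$\widetilde F-F$ and $Q-(V_\alpha-E)$ have norm at most $\delta$ in $L^1(0,1)$ for some
$\alpha\in\Omega$.

\emph{Step 1. Choice of a direction.} We construct a positive sequence $c\in\ell^1(\Z)$ such
that $g=\sum_jc_jf(\cdot-j)$ satisfies
\begin{equation}\label{direction}
\|g-c_nF\|_{L^1(n,n+1)}\leq\delta c_n\qquad\text{for all }n\in\Z .
\end{equation}
The left side is at most $\sum_mf_m|c_{n-m}-c_n|$, where $f_m=\|f\|_{L^1(m,m+1)}$. Choose
$w_m>0$ with $\sum w_m=1$ and $f_m/w_m\to0$ as $|m|\to\infty$. Put
\[
c=e^{-\epsilon|\cdot|}*\sum_{k\geq0}2^{-k}w^{*k}.
\]
Then $w*c\leq2c$ and $|c_{n-m}-c_n|\leq(e^{\epsilon|m|}-1)c_n$. Take $R$ with
$f_m\leq\delta w_m/6$ for $|m|>R$. The terms with $|m|>R$ contribute at most $\delta c_n/2$,
and so do the other terms if $\epsilon$ is small. This proves (\ref{direction}).

\emph{Step 2. The cluster property.} Fix $\rho>0$ with $2\rho\|g\|_1\leq\delta$. We use Lemma
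\ref{wronskian} with $b'=0$, $\sigma_\pm=1$, $Q=V_\alpha-E$, and integers $x<0<y$. For
$z\in\overline U$ the bound (\ref{stable}) applies on each interval $[n,n+1]$ with
$\widetilde F=g/c_n$. So (\ref{flux}) gives
\[
\mp\Im(\bar u_\pm u_\pm')(0)\geq\delta\min\{c_{-1},c_0\}\,\Im z\;|\vec u_\pm(0)|^2 .
\]
This implies (\ref{sign}). At $z=i\rho$ it also confines the directions of $\vec u_-(0)$ and
$\vec u_+(0)$ to two fixed disjoint compact subsets of $\C\mathrm P^1$. By (\ref{normal}),
$|W(i\rho)|$ is bounded below. Writing $\Phi(\alpha)=D(x,0,y;\alpha)$ for any bounded real
sequence $\alpha$, we conclude that
\begin{equation}\label{line}
\sup_{\alpha\in\Omega}\int_{-\rho}^\rho\Phi(\alpha+\lambda c)\,d\lambda\leq C,
\end{equation}
with $C$ independent of $x$, $y$ and $E$.

\emph{Step 3. Averaging.} Take $\Gamma=[-B,B]$ in Section 5, and fix a partition. Given
$\mathcal F$, the couplings have densities $\varphi_j$ with $\Var\varphi_j\leq C'$, where
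$C'$ depends only on the partition. For fixed $x,y$ the function $\Phi$ is uniformly
continuous on bounded subsets of $\ell^\infty(\Z)$. So (\ref{line}) remains true, with
$C+1$, for a sufficiently long finite truncation $\tilde c$ of $c$.

Fix the couplings outside $\supp\tilde c$, and let $\varphi$ be the joint conditional
density of the others. Divide each line $\lambda\mapsto\alpha+\lambda\tilde c$ into
$\lambda$-intervals $I$ of length $\rho$. If $I$ meets $\Omega$, then $\int_I\Phi\leq C+1$;
otherwise $\varphi$ vanishes on $I$. Hence
\[
\int_I\Phi\varphi\,d\lambda\leq(C+1)\operatorname*{ess\,sup}_I\varphi
\leq(C+1)\Big(\rho^{-1}\int_I\varphi\,d\lambda+\Var_I\varphi\Big).
\]
Sum over $I$ and integrate over the lines. The derivative of $\varphi$ in the direction
$\tilde c$ is a measure of total variation at most $\sum_jc_j\Var\varphi_j$. Therefore
\[
\E\{\Phi\mid\mathcal F\}\leq(C+1)\big(\rho^{-1}+C'\|c\|_{\ell^1}\big).
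\]
By stationarity this is (\ref{cut}), uniformly in $E$; the cases $x=t$ and $t=y$ are trivial.
The proof of Theorem \ref{thmA} used (A) only to obtain (\ref{cut}), so its conclusions
follow.
\end{proof}

\noindent\textit{Remark.} Theorem \ref{gap} and Lemma \ref{criterion} hold for every nonzero
$f\in L^1(\R)$. The general statement left open in the Introduction would therefore follow
from the estimate (\ref{cut}) alone.

\end{document}
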